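\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\cell}{cell}
\def\DEF#1{\textbf{\emph{#1}}}

\begin{document}

\title{The Inverse Voronoi Problem in Trees: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a tree with positive edge-lengths and a list of vertex subsets, the inverse
Voronoi problem asks for sites whose Voronoi cells are exactly these subsets.
Bonnet, Cabello, Mohar and P\'erez-Ros\'es proved that $O(N+n\log^2 n)$ time
suffices for an input of size $N$ on a tree with $n$ vertices.
We give a short, self-contained proof of their theorem. It needs no perturbation
of the lengths, no reduction of the degrees and no dynamic search trees.
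The same proof gives the running time $O(N+n\log n)$, which matches their
$\Omega(n\log n)$ lower bound.

\medskip
\textbf{Keywords:} inverse Voronoi problem, trees, shortest paths, centroid decomposition.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $T$ be a tree with $n$ vertices in which each edge $uv$ has a real length
$\lambda(uv)>0$, and write $d(u,v)$ for the length of the path between $u$ and $v$.
Consider a tuple $\sigma=(s_1,\dots,s_k)$ of distinct vertices, called \DEF{sites}.
The \DEF{Voronoi cell} of $s_i$ is
\[
	\cell(s_i,\sigma)~=~\{v\in V(T)\mid d(s_i,v)\le d(s_j,v)\text{ for all }j\}.
\]
A vertex with several nearest sites lies in all their cells, so cells may overlap.
Bonnet, Cabello, Mohar and P\'erez-Ros\'es~\cite{BCMP} studied the problem of
recovering the sites from the cells, in the following form.

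\begin{quote}
	\textsc{Generalized Graphic Inverse Voronoi in Trees}\\
	Input: a tree $T$ with positive edge-lengths, nonempty sets $U_1,\dots,U_k$
	with union $V(T)$, and sets $S_1,\dots,S_k\subseteq V(T)$.\\
	Task: find a tuple of sites $\sigma=(s_1,\dots,s_k)$ with $s_i\in S_i$ and
	$\cell(s_i,\sigma)=U_i$ for every $i$, or report that there is none.
\end{quote}

We call such a tuple a \DEF{solution}.\footnote{Requiring distinct sites loses
nothing. If sites may coincide, then a solution has $s_i=s_j$ exactly when $U_i=U_j$.
One can group equal sets $U_i$ by radix sort in linear time, keep one set per group,
and intersect the corresponding sets $S_i$.}
The size of the input is $N=n+\sum_i(|U_i|+|S_i|)$.
The special case $S_i=U_i$, which puts no restriction on the sites, is
\textsc{Graphic Inverse Voronoi in Trees}.

The main algorithmic theorem of~\cite{BCMP} is that both problems can be solved in
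$O(N+n\log^2 n)$ time. Its proof has three stages. The cells are first pulled apart
by inserting infinitesimally short edges. A second perturbation, on a smaller scale,
brings the maximum degree down to $3$. Finally, a dynamic program over the vertices
maintains families of intervals in augmented search trees, which are split, joined,
clipped, shifted and extended. The same paper proves an $\Omega(n\log n)$ lower bound
for algebraic computation trees, on instances with $N=O(n)$, and asks to close the gap.

\paragraph{Our results.}
We give a simpler proof of this theorem, with the running time improved to
$O(N+n\log n)$. The proof has two steps.

First, we assign each vertex to the first set $U_i$ that contains it. If there is a
solution, this cuts $T$ into $k$ subtrees, and each of the $k-1$ edges between them
imposes an evident condition on two sites. The key observation is that either all or
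none of the tuples meeting these conditions are solutions. Indeed, passing from one
such tuple to another only reverses, in the digraph of shortest paths, one path in the
private part of each cell. This observation replaces the transformation to disjoint cells.

Second, we find a tuple meeting the conditions by treating one whole subtree at a time.
For one subtree, the task is static: add up, at each vertex, the weights of some given
balls that contain it. A standard divide and conquer does this for any degrees.
If it sorts at every step, we get the bound of~\cite{BCMP}. If it merges instead,
we save a logarithmic factor.

\paragraph{Related work.}
We know of no near-linear algorithm for the problem other than the one in~\cite{BCMP}.
That paper also contains hardness results for general graphs, which we do not revisit.
We use none of its lemmas, but we keep several of its ideas: confining each site to the
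private part of its cell, the interval condition for an edge between disjoint cells,
solving a relaxation that is exact on yes-instances, and verifying the outcome in the
digraph of shortest paths.

Breaking ties by the order of the sites was suggested by Erwig~\cite{Erwig}.
Ducoffe~\cite{Ducoffe} shows that the resulting parts are connected, and uses them,
together with centroid decomposition, for a different Voronoi problem.
Solving constraints that form a tree with one upward and one downward pass is
classical; see Freuder~\cite{Freuder}.
Representing the distances in a tree by sorted lists along a centroid decomposition goes
back to Megiddo et al.~\cite{MTZC} and to Frederickson and Johnson~\cite{FJ}.
The merging argument that we use to build these lists appears in
Gawrychowski et al.~\cite[Section 3.2]{GKMW}. Thus Lemma~\ref{le:balls} is an application
of known techniques, although we prove it in full.

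\paragraph{Roadmap.}
Section~\ref{sec:basic} collects two elementary facts about cells.
Section~\ref{sec:local} reduces the problem to the $k-1$ conditions, and
Section~\ref{sec:algorithm} solves them and proves the theorem.
Section~\ref{sec:conclusions} lists two remaining questions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basics}
\label{sec:basic}

We write $[k]=\{1,\dots,k\}$, and $T[X]$ for the subgraph induced by $X$.
Lengths are only added, subtracted and compared, each operation at unit cost.
In running times, $\log x$ stands for $\max\{1,\log_2 x\}$.

\paragraph{Cells and reachability.}
For a tuple of sites $\sigma$, let $f_\sigma(v)=\min_i d(s_i,v)$.
Along any edge, $f_\sigma$ changes by at most the length of the edge.
Let $D_\sigma$ be the digraph on $V(T)$ that has an arc $u\to v$ whenever $uv$ is an
edge with $f_\sigma(v)=f_\sigma(u)+\lambda(uv)$.
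As lengths are positive, each edge carries at most one arc.

\begin{lemma}
\label{le:reach}
	The set $\cell(s_i,\sigma)$ consists of the vertices reachable from $s_i$ in $D_\sigma$.
\end{lemma}
\begin{proof}
	A vertex $v$ is in the cell if and only if $f_\sigma(v)=d(s_i,v)$.
	Since $f_\sigma(s_i)=0$, this holds if and only if $f_\sigma$ increases by the full
	length of every edge on the path from $s_i$ to $v$.
\end{proof}

\paragraph{Breaking ties.}
For $i\in[k]$ we set
\[
	W_i~=~U_i\setminus\bigcup_{j\ne i}U_j
	\qquad\text{and}\qquad
	P_i~=~U_i\setminus\bigcup_{j<i}U_j .
\]
Then $W_i\subseteq P_i\subseteq U_i$, and each vertex lies in exactly one of the
\DEF{parts} $P_1,\dots,P_k$.

\begin{lemma}
\label{le:connected}
	If $\sigma$ is a solution, then $W_i$ and $P_i$ contain $s_i$ and induce subtrees of $T$.
\end{lemma}
\begin{proof}
	The only site at distance $0$ from $s_i$ is $s_i$, so $s_i\in W_i$.
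	Let $v\in U_i$ and let $u$ lie on the path from $s_i$ to $v$.
	By Lemma~\ref{le:reach} this path is directed in $D_\sigma$. Hence $u\in U_i$, and every
	$U_j$ that contains $u$ also contains $v$. So $v\in W_i$ implies $u\in W_i$,
	and $v\in P_i$ implies $u\in P_i$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Arbitrary cells -- Reducing to local conditions}
\label{sec:local}

We begin with a preprocessing that takes $O(N)$ time. One scan of the input finds, for
each vertex, how many sets $U_i$ contain it and which is the first. This gives all the sets
$W_i$ and $P_i$. We replace each $S_i$ by $S_i\cap W_i$, and we answer ``no'' if some
$T[P_i]$ is empty or disconnected. By Lemma~\ref{le:connected}, no solution is lost.
From now on, $S_i\subseteq W_i$ and each $T[P_i]$ is a tree.

An edge $uv$ is \DEF{crossing} if $u\in P_i$ and $v\in P_j$ with $i\ne j$.
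For such an edge we define
\[
	I(u,v)~=~
	\begin{cases}
		\{\lambda(uv)\} & \text{if $u\in U_j$,}\\
		\{-\lambda(uv)\} & \text{if $v\in U_i$,}\\
		\text{the open interval }(-\lambda(uv),\lambda(uv)) & \text{otherwise.}
	\end{cases}
\]
The first case forces $i<j$ and the second forces $j<i$, so they exclude each other.
A tuple $\sigma\in S_1\times\dots\times S_k$ is \DEF{admissible} if every crossing edge
$uv$, with $u\in P_i$ and $v\in P_j$, satisfies
\begin{equation}
\label{eq:local}
	d(s_i,u)-d(s_j,v)~\in~I(u,v).
\end{equation}
Exchanging the two ends of the edge gives the same condition.

\begin{lemma}
\label{le:necessary}
	Every solution is admissible.
\end{lemma}
\begin{proof}
	For a solution $\sigma$, the left side of~\eqref{eq:local} is
	$f_\sigma(u)-f_\sigma(v)$, which lies in $[-\lambda(uv),\lambda(uv)]$.
	The path from $s_j$ to $u$ runs inside $P_j$ to $v$ and then takes the edge $vu$,
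	so $d(s_j,u)=f_\sigma(v)+\lambda(uv)$. Therefore $u\in U_j$ if and only if the left side
	equals $\lambda(uv)$. Symmetrically, $v\in U_i$ if and only if it equals $-\lambda(uv)$.
\end{proof}

\begin{lemma}
\label{le:digraph}
	If $\sigma$ is admissible, then in $D_\sigma$ each tree $T[P_i]$ is directed away
	from $s_i$. Which arc, if any, a crossing edge $uv$ carries is determined by $I(u,v)$ alone.
\end{lemma}
\begin{proof}
	Define $g(v)=d(s_i,v)$ for $v\in P_i$ and $i\in[k]$. Clearly $g\ge f_\sigma$.
	Along any edge, $g$ changes by at most the length of the edge; for crossing edges this
	follows from~\eqref{eq:local}. Since $g$ vanishes at every site, we get
	$g(v)\le d(s_j,v)$ for all $v$ and $j$. Hence $g=f_\sigma$, which gives the first claim.
	Condition~\eqref{eq:local} now reads $f_\sigma(u)-f_\sigma(v)\in I(u,v)$. In the three cases
	defining $I(u,v)$, the edge thus carries $v\to u$, carries $u\to v$, or carries no arc,
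	respectively.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}
\label{le:all}
	If the instance has a solution, then every admissible tuple is a solution.
\end{lemma}
\begin{proof}
	Let $\sigma^*=(s_1^*,\dots,s_k^*)$ be a solution, let $\sigma=(s_1,\dots,s_k)$ be
	admissible, and let $Q_i$ be the path from $s_i^*$ to $s_i$.
	Both ends of $Q_i$ are in $W_i$, so $Q_i$ lies in $W_i$ by Lemma~\ref{le:connected}.
	Moving the root of a tree reverses exactly the edges between the old root and the new one.
	Hence, by Lemmas~\ref{le:necessary} and~\ref{le:digraph}, $D_\sigma$ arises from
	$D_{\sigma^*}$ by reversing $Q_1,\dots,Q_k$.

	Fix $i\in[k]$. By Lemma~\ref{le:reach}, in $D_{\sigma^*}$ the set $U_i$ induces a tree
	directed away from $s_i^*$, and no arc leaves $U_i$. The path $Q_i$ lies inside $U_i$,
	while for $j\ne i$ the path $Q_j$ lies in $W_j$ and has no vertex in $U_i$.
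	So in $D_\sigma$ the set $U_i$ induces a tree directed away from $s_i$, and still no arc
	leaves it. Lemma~\ref{le:reach} gives $\cell(s_i,\sigma)=U_i$.
\end{proof}

It therefore suffices to find one admissible tuple and test it.

\begin{lemma}
\label{le:check}
	We can decide in $O(N)$ time whether an admissible tuple $\sigma$ is a solution.
\end{lemma}
\begin{proof}
	We build $D_\sigma$ in $O(n)$ time using Lemma~\ref{le:digraph}.
	For each $i$ in turn, we mark $U_i$ and search $D_\sigma$ from $s_i$. We reject as soon
	as an unmarked vertex is reached, or if fewer than $|U_i|$ vertices are reached in total.
	Then we unmark $U_i$. This is correct by Lemma~\ref{le:reach}.
	Since $T$ is a tree, every arc that we follow leads to a new vertex, so the index $i$
	costs $O(|U_i|)$ time.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algorithm for the local conditions}
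\label{sec:algorithm}

\subsection{Characterization}

Contracting each part $P_i$ to a node $i$ turns $T$ into a tree on $[k]$, whose edges are
the crossing edges. We root it at the node $1$. For a node $j$ with parent $i$, let $x_jy_j$
be the crossing edge with $x_j\in P_i$ and $y_j\in P_j$. From the leaves upwards, we define
\begin{align*}
	F_i~&=~\{s\in S_i\mid d(s,x_j)\in A_j\text{ for every child $j$ of $i$}\} && (i\in[k]),\\
	A_j~&=~\{d(t,y_j)+z\mid t\in F_j,~z\in I(x_j,y_j)\} && (j\ne 1).
\end{align*}
In words, $d(s,x_j)\in A_j$ says that the choice $s_i=s$ satisfies~\eqref{eq:local} on the
edge $x_jy_j$ together with some $s_j\in F_j$.

\begin{lemma}
\label{le:F}
	An admissible tuple exists if and only if $F_1\ne\emptyset$. In that case we can
	find one from $F_1,\dots,F_k$ in $O(n)$ time.
\end{lemma}
\begin{proof}
	If $\sigma$ is admissible, then $s_i\in F_i$ for all $i$, by induction from the leaves.
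	Conversely, take any $s_1\in F_1$ and go downwards. Once $s_i\in F_i$ is chosen, each child
	$j$ has some $s_j\in F_j$ that satisfies~\eqref{eq:local} on $x_jy_j$, and we find it by
	scanning $F_j$. The required distances come from at most two traversals of each $T[P_i]$,
	one from $y_i$ and one from $s_i$.
\end{proof}

\subsection{Efficient summation over balls}

A \DEF{ball} with center $x$ and real radius $r$ is either the closed ball
$\{v\mid d(v,x)\le r\}$ or the open ball $\{v\mid d(v,x)<r\}$.
It is specified by its center, radius and type.

\begin{lemma}
\label{le:balls}
	Consider a tree with edge-lengths and a list of balls in it, each with an integer weight.
	Let $m$ be the number of vertices plus the number of balls. In $O(m\log m)$ time we can
	compute, for every vertex, the total weight of the balls that contain it.
\end{lemma}
\begin{proof}
	We treat the closed balls. The open ones are handled in a second run, with strict
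	inequalities. To each vertex we attach a new leaf of weight $0$ by an edge of length $0$.
	For each ball, with center $x$ and radius $r$, we attach to $x$ a new leaf with the weight
	of the ball, by an edge of length $-r$. We call the new leaves \DEF{tokens}, and we keep
	writing $d$ for the sum of the lengths along a path, which may now be negative.
	A vertex lies in a ball if and only if their tokens $a$ and $b$ satisfy $d(a,b)\le0$.
	So it suffices to compute, for each token $a$, the total weight of the tokens $b\ne a$
	with $d(a,b)\le 0$.

	\emph{Splitting.}
	A tree $R$ with $e\ge2$ edges can be split in $O(e)$ time into two subtrees $R_1$ and $R_2$
	that share a single vertex $c$ and have at most $2e/3$ edges each.
	Indeed, root $R$ and let $c$ be a deepest vertex whose subtree contains more than half of
	the vertices. Each branch at $c$, meaning a component of $R-c$ with its edge to $c$,
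	has at most $\lfloor(e+1)/2\rfloor\le 2e/3$ edges. Let $R_1$ be a branch with at least $e/3$
	edges if there is one. Otherwise, add branches to $R_1$ until it has at least $e/3$ edges.
	The other branches form $R_2$.

	We split the enlarged tree recursively, down to single edges. There are $O(\log m)$ levels,
	and the subtrees on one level have $O(m)$ edges in total. A shared vertex $c$ is never a
	token, and no edge joins two tokens. Hence any two tokens $a,b$ are separated by exactly one
	split, and for that split $d(a,b)=d(a,c)+d(b,c)$.

	\emph{Summing.}
	For a vertex $v$ of $R$, let $L(R,v)$ be the list of the tokens $a$ of $R$ with their values
	$d(a,v)$, in increasing order of value. At the split of $R$ we use the lists $L(R_1,c)$ and
	$L(R_2,c)$. For a token $a$ of the first list, the tokens $b$ of the second list with
	$d(b,c)\le-d(a,c)$ form a prefix, and this prefix grows as $a$ moves backwards through its
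	list. So one scan with a running sum adds to the total of each token of $R_1$ the
	contribution of $R_2$. We do the same with $R_1$ and $R_2$ exchanged.
	Given the two lists, this takes $O(e)$ time.
	(Obtaining the lists by sorting already gives $O(m\log^2m)$ time overall.)

	\emph{Merging.}
	To avoid sorting, we handle the splits bottom-up and store their lists. Once $R$ has been
	handled, we can produce $L(R,v)$ for any vertex $v$ of $R$ in $O(e)$ time.
	This is trivial for a single edge. Otherwise, say that $v$ is in $R_1$. We find $d(c,v)$ by
	traversing $R$, produce $L(R_1,v)$ recursively, and merge it with a copy of the stored list
	$L(R_2,c)$ in which $d(c,v)$ is added to each value. There is only one recursive call, so
	the time is $O(e+\frac23e+\frac49e+\cdots)=O(e)$.
	As the two subtrees of a split are handled before the split itself, its two lists can be
	produced in linear time. Each level therefore costs $O(m)$ time.
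\end{proof}

\subsection{Algorithm}

\begin{lemma}
\label{le:computeF}
	The sets $F_1,\dots,F_k$ can be computed in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
	We proceed from the leaves upwards. Consider a node $i$ and a child $j$ of $i$.
	The set $A_j$ is a union of $|F_j|$ points or of $|F_j|$ open intervals. We obtain them by
	traversing $T[P_j]$ from $y_j$. We sort them, and make them pairwise disjoint by removing
	repeated points or uniting intervals that intersect. For each resulting point or interval
	we create two balls with center $x_j$:
	\begin{itemize}
		\item for a point $\alpha$, the closed ball of radius $\alpha$ with weight $1$
			and the open ball of radius $\alpha$ with weight $-1$;
		\item for an interval $(\alpha,\beta)$, the open ball of radius $\beta$ with weight $1$
			and the closed ball of radius $\alpha$ with weight $-1$.
	\end{itemize}
	Among the balls created for $j$, those containing a vertex $s$ have total weight $1$ if
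	$d(s,x_j)\in A_j$, and $0$ otherwise. We apply Lemma~\ref{le:balls} once, to $T[P_i]$ and
	the balls of all the children of $i$. Then $F_i$ consists of the vertices of $S_i$ whose
	total weight equals the number of children.

	The node $i$ costs $O(m_i\log m_i)$ time, where $m_i$ is the total size of $P_i$ and the parts
	of its children. Each part is counted at most twice, so $\sum_i m_i\le 2n$.
\end{proof}

\begin{theorem}
\label{thm:main}
	\textsc{Generalized Graphic Inverse Voronoi in Trees} has a deterministic algorithm with
	running time $O(N+n\log n)$, where $n=|V(T)|$ and $N=n+\sum_i(|U_i|+|S_i|)$.
\end{theorem}
\begin{proof}
	We run the preprocessing of Section~\ref{sec:local} and compute $F_1,\dots,F_k$ with
	Lemma~\ref{le:computeF}. If $F_1=\emptyset$, there is no solution, by
	Lemmas~\ref{le:necessary} and~\ref{le:F}. Otherwise Lemma~\ref{le:F} provides an admissible
	tuple, which we test with Lemma~\ref{le:check}. If it is a solution, we return it.
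	If it is not, then there is no solution, by Lemma~\ref{le:all}.
\end{proof}

Taking $S_i=U_i$ gives the unrestricted case.

\begin{corollary}
	\textsc{Graphic Inverse Voronoi in Trees} has a deterministic algorithm with running time
	$O(N+n\log n)$, where $n=|V(T)|$ and $N=n+\sum_i|U_i|$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec:conclusions}

However much the cells overlap, the inverse Voronoi problem in a tree comes down to $k-1$
conditions on pairs of sites and one final test. By the lower bound of~\cite{BCMP}, the term
$n\log n$ in Theorem~\ref{thm:main} cannot be improved for algebraic computation trees.
Two other questions from that paper are not answered by our argument.
\begin{itemize}
	\item Does $O(N)$ time suffice when all edges have length $1$? Here the only superlinear
		step is the computation of the sets $F_i$.
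	\item Can overlapping cells be handled in polynomial time in graphs of bounded treewidth?
		The parts $P_i$ still make sense there, but the reversal argument of
		Lemma~\ref{le:all} relies on paths being unique.
\end{itemize}

\end{document}
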